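# Provably fast quantum annealing schedules for random Ising chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks can be trained to predict the locally adiabatic schedule of a random Ising model, but they give no guarantee and do not supply the annealing time. For nearest-neighbor models with random couplings and longitudinal fields, we construct a single schedule that is the same for all instances and needs no training. We prove that, with high probability, it prepares an exact ground state of $N$ spins in a time polylogarithmic in $N$. On the same instances the locally adiabatic schedule takes a time $N^{\Omega(1)}$, and every schedule needs a time $\Omega(\ln N)$. The exponent in our bound is large, so the result concerns scaling and is not a practical protocol.

## I. Introduction

Quantum annealing seeks the ground state of an Ising Hamiltonian $H_I$ by starting from that of a transverse field $H_x$ [1,2]. The system evolves under $H(s)=(1-s)H_x+sH_I$, and the only control is the schedule $s(t)\in[0,1]$. A slow ramp succeeds by the adiabatic theorem, at a cost set by the smallest gap along the way.

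A standard remedy is the locally adiabatic schedule of Roland and Cerf [3], which slows down where the gap is small. Computing it requires the spectrum. Hegde, Passarelli, Cantele and Lucignano [4] trained recurrent networks to predict its shape for random Ising models, including models larger than those in the training set. Their evidence is numerical, reaches ten spins for nearest-neighbor couplings, and leaves the prediction of the annealing time open. Later work transfers gap profiles from small to large systems [5], or proves inverse-linear dependence on the gap under suitable conditions [6,7]. Adiabatic protocols nevertheless remain limited by the gap, and for random chains this is a severe restriction [8].

Another route is to give up adiabaticity. The frustrated Ising ring has an exponentially small gap [9], yet numerically optimized schedules solve it in polynomial time [10–13]. Closest to the present work, Arezzo *et al.* [14] find that quadratically many layers of alternating pulses [15] reach the ground state of free-fermion chains, with angles optimized for each instance. Instance-independent angles were recently proved to approach the energy density of the Sherrington–Kirkpatrick model, with no bound on the depth [16]. Global pulses are also efficiently universal if the Ising Hamiltonian is designed for that purpose [17].

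In this paper we take the nearest-neighbor ensemble of Ref. [4], which is not a free-fermion model, and replace prediction by construction. One schedule, of known duration $(\ln N)^{O(1)}$, prepares an exact ground state with high probability. This is exponentially faster than the schedule that the network is trained to imitate, and it is optimal up to the power of the logarithm. A schedule of duration $N^{O(1)}$ solves every open chain in the ensemble. We know of no earlier guarantee of either kind.

The construction draws on known tools: product formulas [18], the selection of operators by frequency or parity [19,20], transport by global pulses [21], adiabatic preparation of coherent Gibbs states [22,23], and the link between Toda-type flows and imaginary-time evolution [24,25]. The main difficulty is to combine them when the couplings are unknown and commensurate, and no spin can be addressed individually.

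Section II defines the model and states the main theorem. Section III builds the operators that the schedule uses, and Sec. IV assembles the schedule. Section V treats large systems, Sec. VI proves the lower bounds, and Sec. VII concludes.

## II. Model Hamiltonian and adiabatic conditions

Let $X_j,Y_j,Z_j$ be Pauli operators and $X=\sum_jX_j$. We take $H_x=-X$ and

$$H_I=-\sum_jh_jZ_j+\sum_jJ_j\frac{1-Z_jZ_{j+1}}{2},\tag{1}$$

on an open chain or on a ring with $N\ge3$. As in Ref. [4], $h_j,J_j\in\{-1,-0.8,\dots,0.8,1\}$ and $\hbar=1$. In a random instance these values are independent and uniform. The initial state $|+\rangle$ is the ground state of $H_x$.

In terms of the instantaneous eigenstates $|m\rangle$ and energies $E_m$, the locally adiabatic schedule with adiabaticity parameter $\epsilon_{\rm ad}$ lasts

$$t_{\rm LA}=\frac1{\epsilon_{\rm ad}}\int_0^1\max_{m>0}\frac{|\langle m|\partial_sH|0\rangle|}{(E_m-E_0)^2}\,ds.\tag{2}$$

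Reference [4] generates its training data from a truncated version of this integral.

A *cluster* is a connected component of the graph of nonzero couplings. Different clusters evolve independently. We call a cluster *admissible* unless it is a closed ring on which all $|h_j|$ are equal.

**Theorem 1.** There is a constant $c$ with the following property. For every $L\ge2$ and $0<\epsilon<1/2$ there is a schedule with values in $\{0,1\}$ and duration

$$T\le L^c\ln^2(2/\epsilon)$$

that prepares a ground state of $H_I$ with probability at least $1-\epsilon$ on every admissible cluster of at most $L$ spins. The schedule depends only on $L$ and $\epsilon$, and can be computed in time polynomial in $L$ and $\ln(1/\epsilon)$.

The proof occupies the next two sections.

## III. Pulse engineering

### Available operators

A *pulse* is an interval during which $s=0$ or $s=1$. The level spacings of $H_x$ and $H_I$ are multiples of $2$ and $1/5$. A pulse of length at most $10\pi$ therefore realizes $e^{-itH_x}$ or $e^{-itH_I}$ for any real $t$, up to a phase. In particular, every pulse sequence has an exact inverse.

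Fix $L$. Each operator below is a rule that assigns a matrix to every admissible cluster of at most $L$ spins. A Hermitian operator $O$ of norm $\mathrm{poly}(L)$ is *available* if, for all $t$ and $\epsilon$, a single efficiently computable sequence of $\mathrm{poly}(L,|t|,1/\epsilon)$ pulses approximates $e^{-itO}$ within $\epsilon$, up to a phase, on all these clusters.

By the Trotter and group-commutator formulas, the following are available:

1. real combinations of polynomially many available operators, with polynomially bounded coefficients;
2. $i[O,O']$, for available $O$ and $O'$;
3. $VOV^\dagger$, where $O$ is available and $V$ is a product of polynomially many exponentials of available operators, each with polynomially bounded time;
4. any operator approximated within $\epsilon$ by such expressions of size $\mathrm{poly}(L,1/\epsilon)$.

We nest these rules only a bounded number of times, so all costs remain polynomial. We write $\mathrm{ad}_O=[O,\cdot\,]$.

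We also use the adiabatic theorem of Ref. [26]. Suppose a path $\mathcal H(u)$, $0\le u\le1$, has a nondegenerate ground state and gap at least $g$. Traversing it in time $t$ gives an error at most

$$\frac{C}{t}\max_u\left(\frac{\|\mathcal H'\|+\|\mathcal H''\|}{g^2}+\frac{\|\mathcal H'\|^2}{g^3}\right),\tag{3}$$

with an absolute constant $C$. After time slicing, a path of available operators with polynomially bounded derivatives and inverse gap can thus be followed with polynomially many pulses.

Conjugating $H_I$ by $e^{i\pi X/2}$ reverses the fields. Hence $F=\sum_jh_jZ_j$ and the coupling part of $H_I$ are separately available. Since $\mathrm{ad}_F^2X_j=4h_j^2X_j$, a fixed polynomial in $\mathrm{ad}_F^2$ selects from $X$ the sites with any given $|h_j|$.

Whenever the sites are partitioned into sets $S$ with $\sum_{j\in S}X_j$ available, we can cut the bonds between different sets. Put $P_S=\prod_{j\in S}X_j$. For a sum $O$ of bond terms,

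$$O\mapsto O-\tfrac14\sum_S(O-P_SOP_S)\tag{4}$$

removes exactly those bonds, because each is reversed by two of the $P_S$.

Cutting between different values of $|h_j|$ divides an admissible cluster into open chains, which we call *strands*. In the rest of this section, operators are written for one strand of $n$ spins and are summed over all strands. Changing the signs of $(Y_j,Z_j)$ on suitable sites makes the couplings of the strand positive, without changing any $X_j$.

Introduce Majorana operators $a_j=X_1\cdots X_{j-1}Z_j$ and $b_j=X_1\cdots X_{j-1}Y_j$, extended by $a_{j+n}=-a_j$ and $b_{j+n}=-b_j$. Then $X_j=ia_jb_j$. The bond operators $\zeta_j=ib_ja_{j+1}$ equal $Z_jZ_{j+1}$ for $1\le j<n$, and the closing bond is $\zeta_n=Z_nZ_1\prod_jX_j$. So far we have made available

$$B=\sum_{j=1}^nm_j\zeta_j,\qquad m_j=5|J_j|\in\{1,\dots,5\}\ \ (j<n),\qquad m_n=0.$$

Indices of $X_j$, $\zeta_j$ and $m_j$ are read modulo $n$.

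### Making the couplings uniform

**Lemma 1.** The operators $G=\sum_{j=1}^n\zeta_j$ and $G'=\sum_{j<n}\zeta_j+\frac{1+(-1)^n}{2}\zeta_n$ are available.

*Proof.* Let $X_\tau=e^{\tau B}Xe^{-\tau B}$ and

$$\mathcal H_1(\tau)=-\tfrac12(X_\tau+X_{-\tau})-\tfrac18[X_\tau,X_{-\tau}].\tag{5}$$

The components of $X$ under $\mathrm{ad}_B$ have even integer frequencies between $-20$ and $20$. Thus $X_\tau$ is a polynomial of degree at most $20$ in $\mathrm{ad}_B$ applied to $X$. It follows that $\mathcal H_1$ is a real combination of fixed available operators. Its coefficients and their first two derivatives are $e^{O(|\tau|+1)}$.

We claim that $\phi_\tau\propto e^{\tau B}|+\rangle$ is the unique ground state of $\mathcal H_1(\tau)$, with gap at least $2$. List the Majorana operators as $\gamma_p$, and put $\gamma(v)=\sum_pv_p\gamma_p$. For complex antisymmetric $M$, let $Q(M)=\frac14\sum_{pq}M_{pq}\gamma_p\gamma_q$. Then

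$$[Q(M),\gamma(v)]=\gamma(Mv),\qquad [Q(M),Q(M')]=Q([M,M']),\qquad Q(M)^\dagger=Q(M^\dagger).$$

We have $X_\tau=2Q(M)$ with $M^2=1$, and the $+1$ eigenspace $V_+$ of $M$ has dimension $n$. For $v\in V_+$, the operator $\gamma(v)$ raises $X_\tau$, so it annihilates the top eigenvector $\phi_\tau$.

Now $\mathcal H_1=-2Q(\tilde M)$, where $\tilde M=\frac12(M+M^\dagger)+\frac14[M,M^\dagger]$. For $v\in V_+$,

$$\tilde Mv=\tfrac12v+\tfrac14(1+M)M^\dagger v\in V_+,$$

$$\langle v,\tilde Mv\rangle=\|v\|^2+\tfrac14\big(\|M^\dagger v\|^2-\|v\|^2\big)\ge\|v\|^2.$$

The last step uses $\langle v,M^\dagger v\rangle=\|v\|^2$. The matrix $\tilde M$ is Hermitian and antisymmetric, so its spectrum is symmetric about zero. Hence $V_+$ is its entire positive spectral subspace, with eigenvalues at least $1$. This proves the claim.

In $\phi_\tau$ we have $\prod_jX_j=1$, and each $\zeta_j$ with $j<n$ differs from $\operatorname{sgn}\tau$ with probability at most $e^{-4|\tau|}$. As $\tau\to\pm\infty$, the state therefore converges exponentially to the top eigenvector of

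$$G_+=G,\qquad G_-=-\sum_{j<n}\zeta_j+(-1)^{n-1}\zeta_n.$$

Follow $\mathcal H_1$ adiabatically from $0$ to $\pm O(\ln(L/\epsilon))$, at cost $\mathrm{poly}(L,1/\epsilon)$. The time-sliced propagator $V$ is generated by quadratic operators. So $VXV^\dagger$, like $G_\pm$, has the form $2Q(M')$ with $M'$ a Hermitian involution.

For any such operator, $M'_{pq}=-\langle\gamma_p\gamma_q\rangle$ for $p\ne q$ in its top eigenvector. A state error $\epsilon$ thus gives $\|VXV^\dagger-G_\pm\|=O(n^2\epsilon)$. Both $G_\pm$ are available, and $G'=(G_+-G_-)/2$. ∎

### Coloring the sites

We next break the translation symmetry of $G$. Define

$$\sigma_j=m_{j-1}+m_j,\qquad \rho_j=m_{j-2}+m_{j+1},\qquad \theta_j=(\sigma_j,\rho_j).$$

For even $n$, the *color* of site $j$ is the unordered pair $\{\theta_j,\theta_{j+n/2}\}$. All sites in strands of odd length receive one additional color. The number of colors is independent of $L$.

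**Lemma 2.** The sum of $X_j$ over the sites of any one color is available. On a strand of even length $n>4$, the color is not constant.

*Proof.* Conjugation by $e^{i\pi X/4}$ sends $a_j\to b_j$ and $b_j\to-a_j$. Conjugation by $e^{i\pi G/4}$ sends $b_j\to a_{j+1}$ and $a_{j+1}\to-b_j$. The first followed by the second is the map

$$\mathcal C:\quad a_j\to a_{j+1},\qquad b_j\to b_{j-1}.$$

On quadratic operators $\mathcal C^n=1$. For even $n$ we also have $\mathcal C^{n/2}X_j=-X_{j+n/2}$.

We can apply functions of $\mathcal C$. Let $\Omega$ be the set of roots of unity of order at most $L$. Let $f$ be a function on $\Omega$ with $|f|\le L$ and $f(\bar\omega)=\overline{f(\omega)}$. There are at most $L^2$ points in $\Omega$, separated by at least $4/L^2$. The real polynomial

$$\sum_{\omega\in\Omega}\frac{f(\omega)}r\sum_{t=0}^{r-1}(z/\omega)^t$$

therefore differs from $f$ on $\Omega$ by at most $L^5/r$. On each strand the spectral projections of $\mathcal C$ have norm at most one, being phase-weighted averages of its powers. So $f(\mathcal C)O$ is available for every available quadratic $O$.

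Let $f_\nu(\omega)$ equal $1$ if the order of $\omega$ is $2^\nu$ times an odd number, and $0$ otherwise. If $n$ is $2^\nu$ times an odd number and $\nu\ge1$, then $f_\nu(\mathcal C)=(1-\mathcal C^{n/2})/2$ on that strand. For even $n$ we have $\mathcal C^{n/2}X=-X$, and for odd $n$ all orders are odd. Thus $f_\nu(\mathcal C)X$ is $X$ restricted to strands whose length is $2^\nu$ times an odd number. Taking $\nu=0$ gives the additional color. Fix $\nu\ge1$ from now on.

The operator $O=\mathcal C^tX_j=ia_{j+t}b_{j-t}$ anticommutes with just two bonds, $e=j+t-1$ and $e'=j-t$. They are distinct because $n$ is even. Conjugating $O$ by $e^{i\pi G/4}$ gives $\mathcal C^{1-t}X_j$, which also equals $-O\zeta_e\zeta_{e'}$. Hence

$$(\mathcal C^t-\mathcal C^{1-t})X_j=O(1+\zeta_e\zeta_{e'})$$

is an eigenvector of $\mathrm{ad}_B^2$ with eigenvalue $4(m_e+m_{e'})^2$. This is $4\sigma_j^2$ for $t=0$ and $4\rho_j^2$ for $t=-1$.

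Let $\mathcal F_\sigma$ be the fixed polynomial in $\mathrm{ad}_B^2$ that selects the eigenvalue $4\sigma^2$ among $0,4,\dots,400$. Write $X[u]=\sum_ju_jX_j$. Let $\chi_\theta$ be the indicator of the sites with $\theta_j=\theta=(\sigma,\rho)$. Then

$$\mathcal F_\rho\,(\mathcal C^{-1}+1+\mathcal C)\,\mathcal F_\sigma\,(1-\mathcal C)X[u]=(\mathcal C^{-1}-\mathcal C^2)X[\chi_\theta u].\tag{6}$$

Apply to this the function $f_\nu(\omega)/(\omega^{-1}-\omega^2)$ of $\mathcal C$, set to zero where $f_\nu=0$. It is bounded by $L$, since $\omega^3\ne1$ when $\omega$ has even order. If $u_{j+n/2}=u_j$, the result is $X[\bar\chi_\theta u]$, where

$$\bar\chi_\theta(j)=\tfrac12\big[\chi_\theta(j)+\chi_\theta(j+n/2)\big].$$

The indicator of the color $\{\theta,\theta'\}$ is $4\bar\chi_\theta\bar\chi_{\theta'}$ if $\theta\ne\theta'$, and $\bar\chi_\theta(2\bar\chi_\theta-1)$ if $\theta=\theta'$. Starting from $f_\nu(\mathcal C)X$, applying this operation at most twice and summing over $\nu$ proves the first statement.

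For the second, suppose that $n\ge4$ is even and the color is constant. Only two values of $\theta_j$ can occur. Since $m_0=0$ and $m_{\pm2}>0$, we have $\sigma_0<\sigma_{-1}$ and $\sigma_1<\sigma_2$. The two values of $\theta$ thus have different first entries $\alpha<\beta$, with $\sigma_0=\sigma_1=\alpha$ and $\sigma_{-1}=\sigma_2=\beta$. Passing to antipodal sites exchanges $\alpha$ and $\beta$.

The quantity $\sigma_j+\rho_j=\sigma_{j-1}+\sigma_{j+1}$ therefore equals $\alpha+\beta$ at $j=1$ and at $j=1+n/2$. These sites carry the two values of $\theta$, so it equals $\alpha+\beta$ everywhere. But it is the sum of four consecutive $m_j$. Hence $m_4=m_0=0$, which forces $n=4$. ∎

### Dividing the chain into short blocks

**Lemma 3.** The sites can be partitioned into a bounded number of classes $S$ such that each $\sum_{j\in S}X_j$ is available and each connected component of a class has at most five sites.

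*Proof.* Use Eq. (4) to remove from $G'$ all bonds between different colors, and call the result $G_o$. By Lemma 2, the remaining bonds divide each strand, viewed as a ring, into open *arcs*. The only exceptions are closed strands with $n=2$ or $4$.

Label the sites of an arc $1,\dots,\ell$. Conjugation by $e^{i\pi G_o/2}$ reverses $X_j$ precisely when one of its two bonds is present and the other is not. Hence

$$\mathcal E=\sum_{\text{arcs with }\ell\ge2}(X_1+X_\ell)$$

is available.

Define $\mathcal C_o$ like $\mathcal C$, with $G_o$ in place of $G$. On an arc, relabel $\gamma_j=a_j$ and $\gamma_{1-j}=b_j$ for $1\le j\le\ell$, with indices modulo $2\ell$. Then $\mathcal C_o\gamma_p=\pm\gamma_{p+1}$. On each arc with $\ell\ge2$ we have $e^{i\pi\mathcal E/2}\propto\gamma_0\gamma_1\gamma_\ell\gamma_{\ell+1}$, and so

$$R_t=\prod_{r=0}^{t-1}\mathcal C_o^r\big(e^{i\pi\mathcal E/2}\big)\propto\gamma_0\gamma_\ell\gamma_t\gamma_{t+\ell}.$$

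Since $X_j\propto\gamma_j\gamma_{1-j}$, conjugation by $R_t$ reverses $X_j$ exactly when $\ell$ divides an odd number of the integers

$$j,\qquad j-1,\qquad j-t,\qquad j+t-1.\tag{7}$$

In particular, the ends of the arc are unchanged exactly when $\ell$ divides $t$ or $t-1$.

Let $\mathcal E_\ell$ be the part of $\mathcal E$ on arcs of length $\ell$, and let $\mathcal D_t=\sum_{\ell\mid t}\mathcal E_\ell$. Then $\mathcal D_1=0$ and

$$\tfrac12(\mathcal E+R_t\mathcal ER_t^\dagger)=\mathcal D_t+\mathcal D_{t-1}\qquad(t\ge2).$$

Alternating sums give each $\mathcal D_t$ with $t\le L$, and Möbius inversion gives each $\mathcal E_\ell$.

Define $R_t^{(\ell)}$ as $R_t$ with $\mathcal E_\ell$ in place of $\mathcal E$. Let $R$ be the product of $R_t^{(\ell)}$ over all $\ell\le L$ and all even $t$ with $2\le t\le\ell/2$. By Eq. (7), each factor reverses the sites $1,\ell,t,\ell+1-t$ on arcs of length $\ell$.

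A site of depth $d=\min(j,\ell+1-j)$ with $2\le d\le\ell/2$ is thus reversed by $R$ exactly when $d$ is even. Neighbors can receive the same sign only if one is an end site or the middle site, or if they form the middle pair. An arc has at most four such pairs, so at most five consecutive sites share a sign.

Classify the sites by color, by their sign under $R$, and by $|h_j|$. Lemma 2, the maps $O\mapsto(O\pm ROR^\dagger)/2$ and polynomials in $\mathrm{ad}_F^2$ select each class. Two coupled sites of the same class are neighbors in one arc, or lie in a closed strand of at most four sites. ∎

We call the connected components of the classes *blocks*.

## IV. Quantum annealing with the engineered schedule

### (a) Reaching the ground space approximately

From now on $n\le L$ is the size of the whole cluster, and $P$ projects onto the ground space of $H_I$.

**Lemma 4.** A single sequence $U$ of $\mathrm{poly}(L)$ pulses satisfies $\|(1-P)U|+\rangle\|\le1/(100L)$ on every admissible cluster of at most $L$ spins.

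*Proof.* We follow the state $\psi_\tau\propto e^{-\tau H_I}|+\rangle$. Its distribution over spin configurations is $\pi(z)\propto e^{-2\tau E(z)}$, where $E(z)$ is the Ising energy.

*A parent Hamiltonian.* For a block $K$, put $x_K=\sum_{j\in K}(1-X_j)$, and let $h_K$ collect the terms of $H_I$ that touch $K$. Once the neighboring $Z_j$ are assigned values, $(x_K,h_K)$ belongs to a finite list of matrix pairs that is independent of $L$. Let $x$ and $h$ be the direct sums over this list, and let $\mathfrak g$ be the real Lie algebra generated by $ix$ and $ih$.

For a Hermitian $O$, let $O_+$ and $O_-$ be the parts that raise and lower the eigenvalue of $x$. Then $O_+-O_-$ is a fixed odd real polynomial in $\mathrm{ad}_x$ applied to $O$. It belongs to $\mathfrak g$ whenever $iO$ does. The flow

$$V'=-V(O_+-O_-),\qquad O=V^\dagger hV,\qquad V(0)=1,\tag{8}$$

therefore stays in the group of unitaries generated by $\mathfrak g$.

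In each summand, $|+\rangle$ is the nondegenerate ground state of $x$. Hence $(O_+-O_-)|+\rangle=(O-\langle O\rangle)|+\rangle$, and

$$(V|+\rangle)'=-(h-\langle h\rangle)V|+\rangle.$$

So $V|+\rangle$ is the normalized state $e^{-\tau h}|+\rangle$ in every summand simultaneously.

The operator $iVxV^\dagger$ lies in the ideal of $\mathfrak g$ generated by $ix$. We can write

$$VxV^\dagger=\sum_rc_r(\tau)\Lambda_r(x,h),$$

where the $\Lambda_r$ form a fixed linearly independent set, each obtained from $x$ by repeatedly applying $i\,\mathrm{ad}_x$ and $i\,\mathrm{ad}_h$. Since $V$ is unitary, Eq. (8) bounds $c_r$, $c_r'$ and $c_r''$ uniformly in $\tau$. The $c_r$ are computed by integrating this fixed equation.

Different blocks of a class $S$ are not coupled. Thus, with $x_S=\sum_{K\subset S}x_K$, we have $\Lambda_r(x_S,H_I)=\sum_{K\subset S}\Lambda_r(x_K,h_K)$. By Lemma 3,

$$\mathcal H_2(\tau)=\sum_S\sum_rc_r(\tau)\Lambda_r(x_S,H_I)$$

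is a combination of a bounded number of available operators, and it annihilates $\psi_\tau$.

Let $\Pi_K$ project, for each configuration outside $K$, onto the corresponding conditional state of $\psi_\tau$ on $K$. Define $\Pi_j$ in the same way for a single site. Since $x_K$ has gap $2$, and $\Pi_K\le\Pi_j$ for $j\in K$,

$$\mathcal H_2\ge2\sum_K(1-\Pi_K)\ge\tfrac25\sum_j(1-\Pi_j).\tag{9}$$

*The gap.* We use the canonical-path argument of Ref. [27]. Write a state as $f(z)\psi_\tau(z)$. Let $z^{(j)}$ be $z$ with spin $j$ flipped, and put $\mathcal V_j=\sum_z\pi(z)|f(z)-f(z^{(j)})|^2$. A flip changes the energy by at most $4$, so every single-spin conditional probability is at least $e^{-8\tau}/2$. Hence $\langle1-\Pi_j\rangle\ge e^{-8\tau}\mathcal V_j/4$.

Connect two configurations $z,z'$ through $w^j=(z'_1,\dots,z'_j,z_{j+1},\dots,z_n)$, and let $\bar w^j$ be the complementary splice. The map $(z,z')\mapsto(w^j,\bar w^j)$ is a bijection. It cuts at most two bonds, so $\pi(z)\pi(z')\le e^{8\tau}\pi(w^j)\pi(\bar w^j)$. By Cauchy–Schwarz,

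$$\operatorname{Var}_\pi f\le\frac n2\sum_j\sum_{z,z'}\pi(z)\pi(z')|f(w^j)-f(w^{j-1})|^2\le\frac n2e^{8\tau}\sum_j\mathcal V_j.$$

Together with Eq. (9), this shows that $\psi_\tau$ is the unique ground state of $\mathcal H_2(\tau)$, with gap at least $e^{-16\tau}/(5n)$.

*The stopping point.* An excited configuration differs from a ground configuration on mutually uncoupled intervals, or on the whole ring. The energy changes from flipping these intervals add, so one such flip lowers the energy by at least $1/5$. There are at most $n^2$ possible flips. The total probability of excited configurations is therefore at most $n^2e^{-2\tau/5}$.

At $\tau_f=5\ln(200L^2)$ this gives $\|(1-P)\psi_{\tau_f}\|\le1/(200L)$. The inverse gap is polynomial in $L$ on $[0,\tau_f]$. By Eq. (3), polynomially many pulses prepare $\psi_{\tau_f}$ within $1/(200L)$. ∎

### (b) Suppressing the remaining error

Improving Lemma 4 directly to error $\epsilon$ would cost a power of $1/\epsilon$, which is too much for Sec. V. We instead use $U$ and its exact inverse, in the spirit of fixed-point search [28]. This requires a discrete adiabatic theorem [29] with exponentially small error. We prove one by adapting the superadiabatic iteration of Refs. [30,31].

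**Lemma 5.** Let $W(u)$ be entire and unitary for real $u$, with $\|W\|\le2$ and $\|W'\|\le1$ for $|\operatorname{Im}u|\le1$. Let $0<g\le1$, and suppose that for $u\in[0,1]$ no eigenvalue $z$ satisfies $g/2<|z-1|<3g/2$. Let $\Pi(u)$ project onto the eigenvalues with $|z-1|<g$. There is a list of $O(g^{-2}\ln^2(2/(g\epsilon)))$ points $u\in[0,1]$, depending only on $g$ and $\epsilon$, such that the ordered product $\mathcal W$ of the $W(u)$ obeys

$$\|(1-\Pi(1))\mathcal W\,\Pi(0)\|\le\epsilon.$$

*Proof.* For an integer $q\ge1$, set

$$d=\frac{1100}g,\qquad r=\frac{16(q+1)(d+1)}g,\qquad u(t)=\frac1{1+e^{-t/r}},$$

and write $W_t=W(u(t))$. For $|\operatorname{Im}t|\le r$ we have $|u'(t)|\le(2/r)e^{-|\operatorname{Re}t|/r}$.

Fix a real $t_0$. Let $\Delta_k$ be the disc about $t_0$ of radius $(q+1-k)(d+1)$. On $\Delta_0$ we have $\|W_t-W_{t_0}\|\le g/8$.

For matrices $O$ within $g/4$ of $W_{t_0}$, the resolvent on the circle $|z-1|=g$ has norm at most $4/g$. The associated Riesz projector therefore satisfies

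$$\|\mathcal P(O)\|\le4,\qquad\|\mathcal P(O)-\mathcal P(O')\|\le\frac{16}g\|O-O'\|.$$

With $\nabla f(t)=f(t+1)-f(t)$, define

$$P_0=\mathcal P(W_t),\qquad V_k=1+(2P_k-1)\nabla P_k,\qquad P_{k+1}=\mathcal P(V_kW_t).$$

For analytic $f$, Cauchy's estimate gives $\sup_{\Delta_{k+1}}\|\nabla f\|\le\sup_{\Delta_k}\|f\|/d$. Inductively, $\|V_k-1\|\le36/d$ and $\|V_kW_t-W_{t_0}\|\le g/4$ on $\Delta_{k+1}$, so $P_{k+1}$ is well defined there. At real points the $P_k$ do not depend on the choice of $t_0$.

Put $\delta_k=\sup_{\Delta_k}\|P_k-P_{k-1}\|$. Then $\|V_k-V_{k-1}\|\le17\delta_k/d$ on $\Delta_{k+1}$, and so

$$\delta_{k+1}\le\frac{544}{gd}\,\delta_k\le\frac{\delta_k}2,\qquad\delta_1\le8.$$

By construction $P_k(t)V_k(t)=V_k(t)P_k(t+1)$, and $P_{q+1}$ commutes with $V_qW_t$. Since $\|V_q^{-1}\|\le2$,

$$\|P_q(t_0+1)W_{t_0}-W_{t_0}P_q(t_0)\|=O(2^{-q}).\tag{10}$$

Let $t_*=\lceil qr\rceil$ and $\mathcal W=W_{t_*-1}\cdots W_{-t_*}$. At $t_0=\pm t_*$, the bound on $u'$ gives $\delta_1=O(g^{-2}e^{-q})$. Hence $P_q(-t_*)$ and $P_q(t_*)$ are within $O(g^{-2}e^{-q})$ of $\Pi(0)$ and $\Pi(1)$, respectively.

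Summing Eq. (10) over the factors of $\mathcal W$ bounds the total error by $O(t_*2^{-q}+g^{-2}e^{-q})$. As $t_*=O(q^2/g^2)$, it suffices to take $q=O(\ln(2/(g\epsilon)))$. ∎

*Proof of Theorem 1.* Let $E_{\min}$ be the ground energy of $H_I$, and put

$$A=U(n-X)U^\dagger,\qquad D=H_I-E_{\min}.$$

Then $0\le A\le2L$, with gap $2$ above the single state $U|+\rangle$. Also $0\le D\le3L$, with gap at least $1/5$ above the range of $P$. Set $\kappa_D=1/(100L^2)$, $\kappa_A=\kappa_D/(200L)$ and

$$W(x,y)=e^{-ix\kappa_AA}\,e^{-iy\kappa_DD}.$$

This unitary is realized exactly, up to a phase, by $U^\dagger$, $U$ and two more pulses. The schedule applies $U$ and then uses Lemma 5 twice.

First increase $y$ from $0$ to $1$ at $x=1$. By Lemma 4, the lowest eigenvalue of $\kappa_AA+y\kappa_DD$ lies between $0$ and $3L\kappa_D/(100L)^2=0.06\kappa_A$. The others lie between $2\kappa_A$ and $1$. Moreover,

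$$\|W(1,y)-e^{-i(\kappa_AA+y\kappa_DD)}\|\le\kappa_A\kappa_D\|A\|\|D\|\le0.06\kappa_A.$$

Lemma 5 thus applies with $g=\kappa_A$. The initial projector is the one onto $U|+\rangle$.

Next decrease $x$ from $1$ to $0$ at $y=1$. Now $\|W(x,1)-e^{-i\kappa_DD}\|\le\kappa_D/100$. Every eigenvalue of $e^{-i\kappa_DD}$ is either $1$ or at least $0.19\kappa_D$ away from it. Lemma 5 applies with $g=\kappa_D/10$. The initial subspace of this stage contains the final subspace of the previous one, and the final projector is $P$.

Each stage, run with error $\epsilon/4$, takes $\mathrm{poly}(L)\ln^2(2/\epsilon)$ pulses. Rounding their lengths to $O(\ln(L/\epsilon))$ digits adds an error below $\epsilon/2$. No step uses the values of the fields or couplings. ∎

## V. Results at large $N$ from a schedule built for $L\ll N$

Reference [4] asks whether information about small systems suffices for large ones. For chains, clusters of logarithmic size are enough.

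**Theorem 2.** Let $0<\epsilon,\delta<1/2$.

(a) One schedule of duration at most $N^c\ln^2(2N/\epsilon)$ prepares a ground state with probability at least $1-\epsilon$ for every open chain of $N$ spins. It does so also for every ring that has a zero coupling or two different values of $|h_j|$.

(b) One schedule of duration

$$T=O\big(\ln^c(N/\delta)\,\ln^2(N/\epsilon)\big)$$

prepares a ground state with probability at least $1-\epsilon$ on all but a fraction $\delta$ of open chains, and all but a fraction $\delta+6^{1-N}$ of rings.

(c) On random open chains of any length, the schedule of Theorem 1 leaves a mean residual energy per spin of at most $3\epsilon+3(L+1)(10/11)^L$.

*Proof.* There are at most $N$ clusters, so (a) follows from Theorem 1 with $L=N$ and error $\epsilon/N$.

For (b), take $L=\min\{N,\lceil\ln(N/\delta)/\ln1.1\rceil\}$ and error $\epsilon/N$. If $L<N$, a cluster of more than $L$ spins requires $L$ consecutive nonzero couplings. This has probability at most $N(10/11)^L\le\delta$. A ring fails to be admissible with probability

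$$(10/11)^N\big[5(2/11)^N+(1/11)^N\big]\le6^{1-N}.$$

For (c), a cluster of $n$ spins has residual energy at most $3n$. A given spin belongs to a cluster of more than $L$ spins with probability at most $(L+1)(10/11)^L$. ∎

Choosing $\epsilon=(10/11)^L$ in (c) makes the residual energy density decay as a stretched exponential in $T$, uniformly in $N$. The annealing time is known in advance. Invariance under relabeling the spins, which Ref. [4] tests numerically, holds exactly because the schedule does not depend on the instance.

Field-free closed rings, including frustrated ones, are not admissible, but a simpler schedule covers them. In the sector $\prod_jX_j=1$, the operator $B=\sum_j5J_jZ_jZ_{j+1}$ is quadratic on the whole ring. Equation (5) is then a parent Hamiltonian for $\phi_\tau=\psi_{10\tau}$, with gap at least $2$ in that sector. Using it in place of $\mathcal H_2$ in Sec. IV gives one schedule of duration $\mathrm{poly}(N)\ln^2(2/\epsilon)$ for all field-free rings of the ensemble.

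## VI. Testing the optimality of the annealing time

**Theorem 3.** There are constants $c_1,c_2>0$ such that a random chain or ring has both of the following properties with probability tending to one as $N\to\infty$.

(a) Every schedule that succeeds with probability at least $2/3$ lasts at least $c_1\ln N$, even if it is tailored to the instance.

(b) The locally adiabatic time satisfies $t_{\rm LA}\ge N^{c_2}/\epsilon_{\rm ad}$.

*Proof.* A prescribed cluster of $n$ spins, with its two bounding zero couplings, occurs in a given window with probability $11^{-(2n+1)}$. There are $\lfloor N/(n+2)\rfloor$ independent windows. If $n\le\ln N/(3\ln11)$, the cluster is therefore present with probability tending to one. We take $n=\Theta(\ln N)$.

*(a) Arbitrary schedules.* Consider the cluster with $h_j=0$ and $J_j=1$. By symmetry $\langle Z_1\rangle=\langle Z_n\rangle=0$ at all times, whereas success requires $\langle Z_1Z_n\rangle\ge1/3$. Starting from a product state, bounded nearest-neighbor interactions create connected correlations of at most $Ce^{(vT-n)/\xi}$ between the ends [32]. The constants do not depend on the schedule, so $T=\Omega(n)$.

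*(b) The locally adiabatic schedule.* We use a bottleneck related to that of Ref. [9]. Let $n=3k+1$, with $h_1=1/5$, $h_n=-1$ and no other fields. The first $2k$ couplings equal $1$ and the last $k$ equal $3/5$. With $\lambda=(1-s)/s$,

$$H/s=\text{const}-\sum_{j=0}^nd_jo_j-\lambda X.$$

Here $o_0=Z_1$, $o_n=-Z_n$, $d_0=1/5$ and $d_n=1$. For the other indices, $o_j=Z_jZ_{j+1}$ and $d_j=J_j/2$.

Each operator in the list $o_0,X_1,o_1,\dots,X_n,o_n$ anticommutes only with its neighbors. They can be represented as $i\gamma_p\gamma_{p+1}$ with $2n+2$ Majorana operators, in the parity sector $\prod_jo_j=-1$.

Let $\mathsf T$ be the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $d_0,\lambda,d_1,\dots,\lambda,d_n$. For $\lambda>0$ its eigenvalues are $\pm e_m$, with $0<e_1<\dots<e_{n+1}$. The quasiparticle energies of $H$ are $2se_m$. They do not vanish, so the vacuum keeps the parity $+1$ that it has at $\lambda=0$.

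The physical ground state thus has one quasiparticle, in mode $1$. Let $w_m$ be the normalized eigenvector for $e_m$, and put $\mathsf T'=\partial_\lambda\mathsf T$. Moving the quasiparticle to mode $m$ costs $2s(e_m-e_1)$. The corresponding matrix element of $\partial_\lambda(H/s)$ has modulus $2|\langle w_m,\mathsf T'w_1\rangle|$. These excitations also appear in Eq. (2) for the full chain, so

$$\epsilon_{\rm ad}t_{\rm LA}\ge\frac I2,\qquad I=\int_0^{0.3}\max_{m>1}\frac{|\langle w_m,\mathsf T'w_1\rangle|}{(e_m-e_1)^2}\,d\lambda.\tag{11}$$

The $e_m$ are the singular values of the bidiagonal matrix $(\mathsf Bv)_j=d_jv_j+\lambda v_{j+1}$. For $\lambda\le0.3$, the trial vector $v_j=(-1)^j$ supported on $2k<j\le3k$ gives

$$e_1^2\le(0.3-\lambda)^2+1/k.$$

The entries of $\mathsf B^{-1}$ have modulus at most $5$, so also $e_1\ge1/(5n+5)$.

In the region where $d_j=1/2$, the components of $w=w_1$ obey

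$$\big(\tfrac14+\lambda^2-e_1^2\big)w(p)=-\tfrac\lambda2\big[w(p-2)+w(p+2)\big].$$

For large $k$ this implies $|w(p)|\le0.9\max|w(p\pm2)|$. Components $2k+2$ and $2k+3$ are then at most $0.9^k$ in modulus. If $\Pi$ projects onto the first $2k+2$ components, it follows that

$$\|[\mathsf T,\Pi]w\|\le0.9^k.\tag{12}$$

Put $\mu(\lambda)=\|\Pi w\|^2$, so that $\mu(0)=1$. The upper-left $(k+1)\times(k+1)$ block of $\mathsf B$ is a matrix within $0.6$ of the identity, times a diagonal matrix with entries at least $1/5$. The eigenvalues of $\Pi\mathsf T\Pi$ on the range of $\Pi$ thus have modulus at least $0.08$. At $\lambda=0.3$, Eq. (12) gives $0.08\|\Pi w\|\le k^{-1/2}+0.9^k$. Hence $\mu(0.3)\le1/2$ for large $k$.

For any other eigenvector $\tilde w$ with eigenvalue $e$, Eq. (12) gives $|\langle\tilde w,\Pi w\rangle|\le0.9^k/|e-e_1|$. First-order perturbation theory then yields

$$|\mu'|\le2\,(0.9)^k\sum_{e\ne e_1}\frac{|\langle\tilde w,\mathsf T'w\rangle|}{(e-e_1)^2}.$$

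The negative eigenvalues contribute $O(n^30.9^k)$, by the lower bound on $e_1$. Integrating gives $\frac12\le2n(0.9)^kI+o(1)$. So $I\ge(10/9)^k/(8n)$ for large $k$, and Eq. (11) with $k=\Theta(\ln N)$ proves (b). ∎

Taking the whole chain to be this cluster shows that $t_{\rm LA}$ is exponential in $N$ in the worst case. Theorem 2(a) solves the same instance in polynomial time.

## VII. Conclusions

For the random nearest-neighbor Ising models of Ref. [4], the shortest time in which any schedule reaches a ground state of a typical instance is $(\ln N)^{\Theta(1)}$. A single schedule attains this scaling without training data or spectral information. The locally adiabatic schedule is exponentially slower, so even a perfect predictor of it would be far from optimal at large $N$.

The result has clear limits. The exponent $c$ is very large, and we claim no advantage at the sizes simulated in Ref. [4]. The schedule is not monotone and assumes coherent evolution with exact values of the fields and couplings. Ising chains are also easy to solve classically, so the speedup is over adiabatic annealing only.

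We have not treated the next-nearest-neighbor and fully connected models of Ref. [4], or closed rings whose fields all have the same nonzero magnitude. Extending the block construction to those cases, and finding the true power of $\ln N$, remain open. Our results also suggest training future networks on short nonmonotone schedules instead of locally adiabatic ones.

## References

[1] T. Kadowaki and H. Nishimori, Phys. Rev. E **58**, 5355 (1998).

[2] T. Albash and D. A. Lidar, Rev. Mod. Phys. **90**, 015002 (2018).

[3] J. Roland and N. J. Cerf, Phys. Rev. A **65**, 042308 (2002).

[4] P. R. Hegde, G. Passarelli, G. Cantele, and P. Lucignano, arXiv:2211.15209.

[5] U. Nzongani, D. Laplace Mermoud, and A. Braida, arXiv:2602.14986.

[6] X. Guo and D. An, arXiv:2512.10329.

[7] M. Han, H. Park, and S. Choi, arXiv:2510.01923.

[8] I. A. Kovács, N. Shah, and R. Juhász, arXiv:2610.11411.

[9] D. Roberts, L. Cincio, A. Saxena, A. Petukhov, and S. Knysh, Phys. Rev. A **101**, 042317 (2020).

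[10] J. Côté, F. Sauvage, M. Larocca, M. Jonsson, L. Cincio, and T. Albash, arXiv:2212.02624.

[11] R. Wang, V. R. Arezzo, K. Thengil, G. Pecci, and G. E. Santoro, arXiv:2502.17015.

[12] M. Werner, M. Jonsson, A. García-Sáez, A. Riera, and T. Albash, arXiv:2606.09706.

[13] V. R. Arezzo, K. Thengil, and G. E. Santoro, arXiv:2606.07168.

[14] V. R. Arezzo, R. Wang, K. Thengil, G. Pecci, and G. E. Santoro, arXiv:2509.17754.

[15] E. Farhi, J. Goldstone, and S. Gutmann, arXiv:1411.4028.

[16] OpenAI, *QAOA attains the SK ground-state energy in the thermodynamic-first limit*, preprint, github.com/openai/math (September 2026).

[17] M. Werner, arXiv:2607.01227.

[18] S. Lloyd, Science **273**, 1073 (1996).

[19] J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302(R) (2006).

[20] R. Mao, P. Yuan, J. Allcock, and S. Zhang, arXiv:2512.24577.

[21] R. Raussendorf, Phys. Rev. A **72**, 052301 (2005).

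[22] R. D. Somma, C. D. Batista, and G. Ortiz, Phys. Rev. Lett. **99**, 030603 (2007).

[23] D. S. Wild, D. Sels, H. Pichler, C. Zanoci, and M. D. Lukin, arXiv:2109.03007.

[24] W. W. Symes, Physica D **4**, 275 (1982).

[25] M. Gluza *et al.*, arXiv:2412.04554.

[26] S. Jansen, M.-B. Ruskai, and R. Seiler, J. Math. Phys. **48**, 102111 (2007).

[27] N. Berger, C. Kenyon, E. Mossel, and Y. Peres, Probab. Theory Relat. Fields **131**, 311 (2005).

[28] L. K. Grover, Phys. Rev. Lett. **95**, 150501 (2005).

[29] A. Dranov, J. Kellendonk, and R. Seiler, J. Math. Phys. **39**, 1340 (1998).

[30] M. V. Berry, Proc. R. Soc. London A **414**, 31 (1987).

[31] A. Joye and C.-E. Pfister, J. Math. Phys. **34**, 454 (1993).

[32] S. Bravyi, M. B. Hastings, and F. Verstraete, Phys. Rev. Lett. **97**, 050401 (2006).
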